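\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{theorem}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Descent of very flat and locally very flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

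\begin{abstract}
Projectivity descends along all faithfully flat ring homomorphisms, by a theorem of Raynaud and Gruson. We study the corresponding problem for very flat modules over arbitrary commutative rings. We prove that very flatness of a flat module descends along every finitely presented homomorphism that is surjective on spectra. Conversely, a countably presented quasi-finite homomorphism descends very flatness after every base change only if it can be refined to a homomorphism of this kind. It follows that very flatness and local very flatness satisfy fppf descent, but not fpqc descent. Descent already fails for a finite faithfully flat homomorphism of reduced rings, and for a covering of a domain by three localizations. We also show that very flatness does not lift along square-zero extensions, and that Pontryagin's Criterion for locally very flat modules does not extend to all commutative rings.
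\end{abstract}

\maketitle

\section*{Introduction}

Very flat modules over a commutative ring $R$ are the direct summands of transfinite extensions of the localizations $R[r^{-1}]$, $r \in R$. Positselski \cite{P} singled them out as the modules needed for the foundations of contraherent cosheaves. Their structure was first studied systematically by Sl\'avik and Trlifaj \cite{ST}, who also introduced locally very flat modules. That study is guided by an analogy in which very flat modules correspond to the projective ones, and locally very flat modules to the flat Mittag-Leffler ones.

A class of modules gives rise to a useful class of quasi-coherent sheaves only if membership in it can be tested on a covering. For projective and flat Mittag-Leffler modules, this is guaranteed by the theorem of Raynaud and Gruson \cite[II.2.5 and II.3.1]{RG}, \cite{Pe}: both properties descend along every faithfully flat homomorphism. The same holds for the restricted flat Mittag-Leffler modules \cite{EGT}. Very flatness descends along Zariski coverings \cite[1.2.6]{P}, which suffices for working with very flat sheaves on schemes, as in \cite{ES}.

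The main advance beyond Zariski coverings is due to Positselski and Sl\'avik \cite{PS}. They proved the Very Flat Conjecture, which says that flat algebras of finite presentation are very flat modules. Their proof rests on the following \emph{Main Lemma}:
\begin{itemize}
\item a flat $R$-module $F$ is very flat, provided that $F/rF$ is very flat over $R/rR$ and $F[r^{-1}]$ is very flat over $R[r^{-1}]$, for some $r \in R$.
\end{itemize}
In \cite{PS}, it is established by means of contramodules for noetherian rings, and more generally when the $r$-torsion of $R$ is bounded. For arbitrary rings, a version is proved for the smaller class of finitely very flat modules. Accordingly, \cite{PS} obtains descent along finitely presented homomorphisms that are surjective on spectra for very flat modules over noetherian rings, and for finitely very flat modules in general.

\medskip
Our goal is to find out how much of the Raynaud--Gruson theorem holds for all very flat modules over all commutative rings. On the positive side, we prove the Main Lemma with no restriction on $R$, $r$, or $F$ (Theorem \ref{mainlemma}). We deduce that very flatness of a flat module descends along every finitely presented homomorphism that is surjective on spectra (Theorem \ref{descent}), and that local very flatness satisfies fppf descent (Corollary \ref{lvf}). The argument does not use contramodules. In particular, it yields a short proof of the Very Flat Conjecture.

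Our main result, Theorem \ref{char}, shows that finite presentation is essential. For a countably presented homomorphism $R \to S$ of finite type with finite fibres, the following are equivalent:
\begin{itemize}
\item very flatness of flat modules descends along each base change of $R \to S$;
\item $S$ maps to a finitely presented $R$-algebra $T$ with $\Spec T \to \Spec R$ surjective.
\end{itemize}
Faithful flatness does not imply the second condition, so the Raynaud--Gruson theorem fails both for very flat and for locally very flat modules. By Theorem \ref{fpqc}, it fails for a finite faithfully flat homomorphism of reduced rings, and also over a domain. The same construction shows that a flat module which is very flat modulo a square-zero ideal need not be very flat (Example \ref{squarezero}). It also shows that the analog of Pontryagin's Criterion, proved for Dedekind domains in \cite[Theorem 4.2]{ST}, does not hold in general (Proposition \ref{pontryagin}).

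The passage from the Main Lemma to the Very Flat Conjecture and to descent, by noetherian induction and generic freeness, follows \cite{PS}. The reduction to countably presented modules is a d\'evissage of the kind used in \cite{RG} and \cite{EGT}. The converse in Theorem \ref{char} comes from a family of flat modules, constructed in Section \ref{sect-bad}, for which very flatness would produce an infinite descending sequence of ordinals.

\section{Preliminaries}

All rings are commutative. For a prime ideal $\fp$, we denote by $\kappa(\fp)$ its residue field. Given a class of modules $\mathcal C$, a \emph{$\mathcal C$-filtration} of a module $M$ is a continuous increasing chain of submodules $(M_\alpha \mid \alpha \leq \sigma)$ with $M_0 = 0$, $M_\sigma = M$, and each $M_{\alpha+1}/M_\alpha$ isomorphic to a module in $\mathcal C$. A module admitting such a chain is \emph{$\mathcal C$-filtered}.

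\begin{definition}[{\cite[\S1.1]{P}}]
Let $\mathcal L = \{ R[r^{-1}] \mid r \in R \}$. An $R$-module $C$ is \emph{contraadjusted} if $\Ext^1_R(L,C) = 0$ for all $L \in \mathcal L$. An $R$-module $F$ is \emph{very flat} if $\Ext^1_R(F,C) = 0$ for all contraadjusted modules $C$.
\end{definition}

The symbol $\mathcal L$ always refers to the ring over which the module in question is considered. The module $R[r^{-1}]$ has the free resolution
\begin{equation}\label{present}
0 \to R^{(\omega)} \to R^{(\omega)} \to R[r^{-1}] \to 0,
\end{equation}
whose first map sends the $k$th basis element $e_k$ to $e_k - re_{k+1}$. We collect the known facts that we need.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The very flat modules are exactly the direct summands of $\mathcal L$-filtered modules. They are flat, and each of them is filtered by countably presented very flat modules. A module filtered by very flat modules is very flat.
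\item If $F$ is a very flat $R$-module and $S$ is an $R$-algebra, then $F \otimes_R S$ is a very flat $S$-module.
\item Let $S$ be an $R$-algebra such that $S[s^{-1}]$ is a very flat $R$-module for each $s \in S$. Then each very flat $S$-module is very flat over $R$. This applies to $S = R[r^{-1}]$.
\item If $C$ is a contraadjusted $R$-module and $r \in R$, then $C/rC$ is a contraadjusted $R/rR$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Lemma 2.2]{ST} together with the Eklof Lemma \cite[6.2]{GT}. A filtration with flat consecutive factors consists of pure submodules, so the base change of an $\mathcal L$-filtration is an $\mathcal L$-filtration. Hence (i) implies (ii) and (iii). By \eqref{present}, a module $C$ is contraadjusted, iff each system $x_k - sx_{k+1} = c_k$ $(k<\omega)$ with $s \in R$ and $c_k \in C$ has a solution in $C$. This gives (iv).
\end{proof}

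By (ii) and (iii), a module over a finite product of rings is very flat, iff all its components are. We will use the following case of the Hill Lemma.

\begin{lemma}[{\cite[Theorem 7.10]{GT}}]\label{hill}
Let $\mathcal C$ be a class of countably presented modules and $M$ a $\mathcal C$-filtered module. Then there is a family $\mathcal H$ of submodules of $M$, containing $0$ and $M$ and closed under arbitrary sums, with these properties:
\begin{enumerate}
\item $P/N$ is $\mathcal C$-filtered whenever $N \subseteq P$ belong to $\mathcal H$;
\item for each $N \in \mathcal H$ and each countable $X \subseteq M$, there is $P \in \mathcal H$ containing $N \cup X$ such that $P/N$ is countably presented.
\end{enumerate}
\end{lemma}

\begin{definition}[{\cite[Definitions 1.6 and 3.1]{ST}}]
A family $\mathcal D$ of countably presented submodules of $M$ is a \emph{dense system} if it is closed under unions of countable ascending chains, and each countable subset of $M$ lies in a member of $\mathcal D$. The module $M$ is \emph{locally very flat} if it has a dense system consisting of very flat modules.
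\end{definition}

Locally very flat modules are flat. For countably generated modules, very flatness and local very flatness coincide.

\begin{definition}
A ring homomorphism $R \to S$ \emph{descends very flatness} if each flat $R$-module $F$ for which $F \otimes_R S$ is a very flat $S$-module is itself very flat.

We call $R \to S$ a \emph{constructible covering} if $S$ is a finitely presented $R$-algebra and $\Spec S \to \Spec R$ is surjective. Flatness is not required.
\end{definition}

Constructible coverings are stable under composition and base change.

\section{Descent along constructible coverings}

We start with the Main Lemma for modules of projective dimension at most one.

\begin{lemma}\label{pdone}
Let $r \in R$, and let $F$ be a flat $R$-module of projective dimension $\leq 1$. If $F/rF$ is very flat over $R/rR$ and $F[r^{-1}]$ is very flat over $R[r^{-1}]$, then $F$ is very flat.
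\end{lemma}
\begin{proof}
Let $C$ be contraadjusted and $E = \Ext^1_R(F,C)$. The functor $\Ext^1_R(F,-)$ is right exact. Using this, the flatness of $F$, and Lemma \ref{basic}(iv), we get
\[ E/rE \cong \Ext^1_R(F,C/rC) \cong \Ext^1_{R/rR}(F/rF,C/rC) = 0. \]
So each $\xi_0 \in E$ is the first term of a sequence $(\xi_k \mid k < \omega)$ in $E$ with $\xi_k = r\xi_{k+1}$ for all $k$. Tensoring \eqref{present} with $F$ and applying $\Hom_R(-,C)$, we obtain an exact sequence
\[ \Ext^1_R(F[r^{-1}],C) \to E^\omega \to E^\omega, \]
whose second map is $(\xi_k) \mapsto (\xi_k - r\xi_{k+1})$. Its first term vanishes by Lemma \ref{basic}(iii). Hence $\xi_0 = 0$.
\end{proof}

Two further lemmas will allow us to remove the assumption on the projective dimension.

\begin{lemma}\label{pure}
Let $r \in R$, and let $u\colon G' \to G$ be a homomorphism of flat $R$-modules. If $u \otimes_R R/rR$ and $u \otimes_R R[r^{-1}]$ are pure monomorphisms, then so is $u$.
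\end{lemma}
\begin{proof}
The class of all modules $M$ such that $u \otimes_R M$ is injective is closed under direct limits. As $G'$ and $G$ are flat, it is also closed under submodules and extensions. By assumption, it contains all $R/rR$-modules and all $R[r^{-1}]$-modules. For an arbitrary $M$, the kernel of $M \to M[r^{-1}]$ is a union of finitely iterated extensions of $R/rR$-modules. So $M$ belongs to the class.
\end{proof}

\begin{lemma}\label{backforth}
Let $S$ be an $R$-algebra, $G$ a flat $R$-module, $X$ a countable subset of $G$, and $\mathcal D$ a dense system in the $S$-module $G \otimes_R S$. Then there are a countably presented flat $R$-module $G'$ of projective dimension $\leq 1$, and a homomorphism $u\colon G' \to G$ whose image contains $X$, such that $u \otimes_R S$ maps $G' \otimes_R S$ isomorphically onto a member of $\mathcal D$.
\end{lemma}
\begin{proof}
By the Govorov--Lazard Theorem, $G = \varinjlim_{i \in I} P_i$ with all $P_i$ finitely generated and free. For a countable directed subset $K \subseteq I$, put $G_K = \varinjlim_{i \in K} P_i$. This is a countably presented flat module, of projective dimension $\leq 1$ by the telescope resolution. The modules $G_K$ form an $\aleph_1$-directed system with direct limit $G$.

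We choose ascending chains $(K_n \mid n < \omega)$ of such subsets and $(H_n \mid n < \omega)$ of members of $\mathcal D$. Take $K_0$ such that the image of $G_{K_0}$ in $G$ contains $X$. Given $K_n$, take $H_n$ containing the image of $G_{K_n} \otimes_R S$, and also $H_{n-1}$ if $n > 0$. Let $f_n\colon G_{K_n} \otimes_R S \to H_n$ be the induced map. Since $H_n$ is countably presented, its inclusion in $G \otimes_R S$ factors through a map $g_n\colon H_n \to G_{K_{n+1}} \otimes_R S$ for some $K_{n+1} \supseteq K_n$. Since $G_{K_n} \otimes_R S$ is countably generated, we can enlarge $K_{n+1}$ so that $g_nf_n$ is the transition map. The composition $f_{n+1}g_n$ will be the inclusion $H_n \subseteq H_{n+1}$.

Put $K = \bigcup_n K_n$ and $G' = G_K$. Then the maps $f_n$ and $g_n$ induce mutually inverse isomorphisms between $G' \otimes_R S$ and $\bigcup_n H_n \in \mathcal D$.
\end{proof}

\begin{theorem}\label{mainlemma}
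Let $R$ be a ring, $r \in R$, and $F$ a flat $R$-module. Then $F$ is very flat, iff $F/rF$ is very flat over $R/rR$ and $F[r^{-1}]$ is very flat over $R[r^{-1}]$.
\end{theorem}
\begin{proof}
The only-if part is Lemma \ref{basic}(ii). For the converse, put $S = R/rR \times R[r^{-1}]$. The $S$-module $F \otimes_R S$ is filtered by countably presented very flat modules. Let $\mathcal H$ be the corresponding family from Lemma \ref{hill}. We construct a filtration $(F_\alpha)$ of $F$ by pure submodules such that $F_\alpha \otimes_R S \in \mathcal H$ and $F_{\alpha+1}/F_\alpha$ is very flat for all $\alpha$. By Lemma \ref{basic}(i), this will finish the proof.

We start with $F_0 = 0$ and take unions at limit steps. Suppose that $F_\alpha \neq F$ is given. Put $G = F/F_\alpha$ and $N = F_\alpha \otimes_R S$. The module $G$ is flat, and the countably presented modules $P/N$ with $N \subseteq P \in \mathcal H$ form a dense system in $G \otimes_R S$. Lemma \ref{backforth} gives a non-zero map $u\colon G' \to G$ such that $u \otimes_R S$ is an isomorphism onto some $P/N$ in this system.

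By Lemma \ref{hill}(i), both $P/N$ and $(F \otimes_R S)/P$ are very flat $S$-modules. In particular, $u \otimes_R S$ is a pure monomorphism, and so is $u$ by Lemma \ref{pure}. Moreover, $G'$ is very flat by Lemma \ref{pdone}. We let $F_{\alpha+1}$ be the preimage of $u(G')$ in $F$. It is pure in $F$, it strictly contains $F_\alpha$, and $F_{\alpha+1} \otimes_R S = P$.
\end{proof}

The next lemma packages the noetherian induction of \cite{PS}. Note that only the auxiliary ring $R_0$ is assumed to be noetherian.

\begin{lemma}\label{induction}
Let $R_0$ be a noetherian ring, $R$ an $R_0$-algebra, and $F$ a flat $R$-module. Assume that for each $\fq \in \Spec R_0$, there is $a \in R_0 \setminus \fq$ such that $(F/\fq F)[a^{-1}]$ is very flat over $(R/\fq R)[a^{-1}]$. Then $F$ is very flat.
\end{lemma}
\begin{proof}
Otherwise there is an ideal $I \subsetneq R_0$ maximal with the property that $F/IF$ is not very flat over $R/IR$. We claim that $(F/IF)[a^{-1}]$ is very flat over $(R/IR)[a^{-1}]$ for some $a \in R_0 \setminus I$. If $I$ is prime, this is our assumption. If it is not, take $a, b \in R_0 \setminus I$ with $ab \in I$. Then $(R/IR)[a^{-1}]$ is an algebra over $R/(I+bR_0)R$, and the claim follows from the maximality of $I$ and Lemma \ref{basic}(ii).

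By maximality again, $F/(I+aR_0)F$ is very flat over $R/(I+aR_0)R$. So $F/IF$ is very flat over $R/IR$ by Theorem \ref{mainlemma}, a contradiction.
\end{proof}

The following corollary is the Very Flat Conjecture, in the form proved by Positselski and Sl\'avik. We will need it, and the proof now takes only a few lines.

\begin{corollary}[\cite{PS}]\label{vfc}
Let $S$ be a finitely presented $R$-algebra, and $M$ a finitely presented $S$-module which is flat over $R$. Then $M$ is a very flat $R$-module.
\end{corollary}
\begin{proof}
We have $M \cong M_0 \otimes_{R_0} R$, where $R_0$ is a finitely generated subring of $R$, and $M_0$ is a finitely generated module over a finitely generated $R_0$-algebra. By generic freeness \cite[Theorem 24.1]{M}, for each $\fq \in \Spec R_0$ there is $a \in R_0 \setminus \fq$ such that $(M_0/\fq M_0)[a^{-1}]$ is free over $(R_0/\fq)[a^{-1}]$. Then $(M/\fq M)[a^{-1}]$ is free over $(R/\fq R)[a^{-1}]$, so Lemma \ref{induction} applies.
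\end{proof}

\begin{theorem}\label{descent}
Every constructible covering $R \to S$ descends very flatness.
\end{theorem}
\begin{proof}
Let $F$ be a flat $R$-module such that $F \otimes_R S$ is very flat over $S$. Write $S \cong S_0 \otimes_{R_0} R$, where $R_0$ is a finitely generated subring of $R$ and $S_0$ is a finitely generated $R_0$-algebra. Let $\fq \in \Spec R_0$. By generic freeness, there is $a \in R_0 \setminus \fq$ such that $S' = S \otimes_R R'$ is a free module over $R' = (R/\fq R)[a^{-1}]$. By Lemma \ref{induction}, it suffices to show that $F' = F \otimes_R R'$ is very flat over $R'$.

We may assume that $R' \neq 0$. Then $S' \neq 0$, because $\Spec S' \to \Spec R'$ is surjective. So $F'$ is isomorphic to a direct summand of the $R'$-module $F' \otimes_{R'} S'$. The latter is a base change of $F \otimes_R S$, hence very flat over $S'$. For each $s \in S'$, the $R'$-algebra $S'[s^{-1}]$ is flat and finitely presented, so it is a very flat $R'$-module by Corollary \ref{vfc}. By Lemma \ref{basic}(iii), $F' \otimes_{R'} S'$ is very flat over $R'$, and so is $F'$.
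\end{proof}

\begin{corollary}\label{lvf}
Let $R \to S$ be faithfully flat and finitely presented, and let $M$ be an $R$-module. Then $M$ is very flat (locally very flat), iff the $S$-module $M \otimes_R S$ is very flat (locally very flat).
\end{corollary}
\begin{proof}
Flatness descends along $R \to S$, so we can assume that $M$ is flat. The claim on very flatness is then Theorem \ref{descent} and Lemma \ref{basic}(ii).

The assignment $N \mapsto N \otimes_R S$ preserves and reflects inclusions of submodules of $M$. So it takes a dense system of very flat submodules of $M$ to such a system in $M \otimes_R S$. Conversely, let $\mathcal D$ be a dense system of very flat submodules of $M \otimes_R S$. Consider the countably presented flat submodules $N \subseteq M$ with $N \otimes_R S \in \mathcal D$. They are very flat by Theorem \ref{descent}, and their family is closed under unions of countable ascending chains. Each countable subset of $M$ lies in one of them by Lemma \ref{backforth}, because the map $u$ in that lemma is injective by faithful flatness.
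\end{proof}

\section{Flat modules that are not very flat}\label{sect-bad}

In this section, we construct the modules that obstruct descent.

\begin{definition}\label{themodule}
Let $R$ be a ring, and let $\mathbf r = (r_n \mid n < \omega)$ and $\mathbf c = (c_{n,k} \mid n,k < \omega)$ be families of elements of $R$. We denote by $F(\mathbf r,\mathbf c)$ the $R$-module with generators $e_{n,k}$ $(n,k < \omega)$ and relations
\begin{equation}\label{relations}
e_{n,k} - r_n e_{n,k+1} = c_{n,k}\, e_{n+1,0} \qquad (n,k<\omega).
\end{equation}
\end{definition}

Clearly, this construction commutes with base change.

\begin{lemma}\label{properties}
Let $F = F(\mathbf r,\mathbf c)$.
\begin{enumerate}
\item $F$ is countably presented and flat.
\item Let $F_{\geq n}$ be the submodule generated by the $e_{l,k}$ with $l \geq n$. Then $F_{\geq n}$ is presented by these generators and the corresponding relations \eqref{relations}, and $F_{\geq n}/F_{\geq n+1} \cong R[r_n^{-1}]$.
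\item If there are infinitely many $n$ such that $c_{n,k} = 0$ for all $k$, then $F$ is very flat. If all $c_{n,k}$ vanish, then $F \cong \bigoplus_n R[r_n^{-1}]$.
\item If all $r_n$ are invertible, then $F$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we adjoin to a module $M$ generators $e_k$ subject to relations $e_k - re_{k+1} = m_k$, where $m_k \in M$. The result is a pushout of \eqref{present}, so it is an extension of $R[r^{-1}]$ by the submodule $M$. Repeating this finitely many times, we obtain (ii).

It also follows that the module presented by $e_{N,0}$ and the $e_{n,k}$ with $n < N$, subject to the relations with $n < N$, has a finite $\mathcal L$-filtration. As $F$ is the direct limit of these modules, it is flat. Under the first assumption of (iii), the presentation of $F$ splits into blocks, each involving only finitely many values of $n$. So $F$ is a direct sum of modules with finite $\mathcal L$-filtrations. The second claim of (iii) is clear. In (iv), the elements $e_{n,0}$ form a basis.
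\end{proof}

To choose $\mathbf c$, we need to look at a ring near a point of its spectrum, in the constructible topology but keeping track of nilpotent elements.

\begin{definition}
Let $A$ be a ring and $\fp \in \Spec A$. A \emph{neighbourhood} of $\fp$ is an $A$-algebra of the form $(A/I)[a^{-1}]$, where $I \subseteq \fp$ is a finitely generated ideal and $a \in A \setminus \fp$. An ideal $J$ of $A$ is \emph{persistent at $\fp$} if $JA' \neq 0$ for each neighbourhood $A'$ of $\fp$.
\end{definition}

The neighbourhoods of $\fp$ form a direct system with direct limit $\kappa(\fp)$. Passing to a later term of this system will be called \emph{shrinking}. Each neighbourhood is a finitely presented $A$-algebra, and its spectrum is a constructible subset of $\Spec A$. The constructible topology is quasi-compact \cite[Theorem 1]{H}, so we have:
\begin{itemize}
\item[$(*)$] if a neighbourhood $A'_\fp$ is chosen for each $\fp \in \Spec A$, then the product of finitely many of the $A'_\fp$ is a constructible covering of $A$.
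\end{itemize}

The next lemma is the property of $\mathcal L$-filtered modules that we will exploit.

\begin{lemma}\label{generic}
Let $\fp \in \Spec A$, let $Y$ be a set of variables, and let $W$ be an $\mathcal L$-filtered module over $A[Y]$. Assume that $w \in W$ has non-zero image in $W \otimes_A \kappa(\fp)$. Then there is a neighbourhood $A'$ of $\fp$ such that for each $A'$-algebra $B$, the map $B \to W \otimes_A B$, $c \mapsto w \otimes c$, is injective.
\end{lemma}
\begin{proof}
Let $(W_\gamma)$ be an $\mathcal L$-filtration of $W$. For each $A$-algebra $B$, the modules $W_\gamma \otimes_A B$ form an $\mathcal L$-filtration of $W \otimes_A B$ over $B[Y]$. The least index of a term containing $w \otimes 1$ in the filtration of $W \otimes_A \kappa(\fp)$ is a successor ordinal $\gamma+1$. Let $W_{\gamma+1}/W_\gamma \cong A[Y][s^{-1}]$.

The image of $w$ in $(W/W_{\gamma+1}) \otimes_A \kappa(\fp)$ is zero. So it is already zero in $(W/W_{\gamma+1}) \otimes_A A'$ for some neighbourhood $A'$, that is, $w \otimes 1 \in W_{\gamma+1} \otimes_A A'$. Let $f/s^l$, with $f \in A'[Y]$, be its image in $A'[Y][s^{-1}]$. This fraction is non-zero over $\kappa(\fp)$, whence $f$ and $s$ are non-zero in $\kappa(\fp)[Y]$. After shrinking $A'$, each of $f$ and $s$ has a coefficient invertible in $A'$. Then for each $j$, the polynomial $fs^j$ is non-zero modulo every prime ideal of $A'$. So its coefficients generate the unit ideal of $A'$.

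If $w \otimes c = 0$ in $W \otimes_A B$, then $cf/s^l = 0$ in $B[Y][s^{-1}]$. Thus $cfs^j = 0$ in $B[Y]$ for some $j$, and $c = 0$.
\end{proof}

\begin{theorem}\label{bad}
Let $A$ be a ring, $\fp \in \Spec A$, and $m \geq 1$. Let $J_0, \dots, J_{m-1} \subseteq \fp$ be countably generated ideals, all persistent at $\fp$. Let $R = A[r_0,r_1,\dots]$ be the polynomial ring in the variables $\mathbf r$. Choose $\mathbf c$ so that $\{ c_{n,k} \mid k < \omega \}$ generates $J_j$ whenever $n \equiv j \pmod m$, and put $F = F(\mathbf r,\mathbf c)$.

Then $F$ is a countably presented flat $R$-module, and $F/J_jF$ is very flat over $R/J_jR$ for each $j < m$. However, $F$ is not very flat.
\end{theorem}
\begin{proof}
The first two claims follow from Lemma \ref{properties}(i) and (iii).

Let $\kappa = \kappa(\fp)$. For each $n$, consider the $R$-algebra $K_n = \kappa[r_n,r_{n+1},\dots]$, in which $r_0, \dots, r_{n-1}$ are mapped to zero. Since all $c_{n,k}$ lie in $\fp$,
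\[ F \otimes_R K_n \cong \bigoplus_{l \geq n} K_n[r_l^{-1}]. \]
So the element $\bar e_n = e_{n,0} \otimes 1$ of $F \otimes_R K_n$ is non-zero and divisible by all powers of $r_n$.

Suppose that $F$ is very flat. Then $F$ is a direct summand of a module $N$ with an $\mathcal L$-filtration $(N_\alpha \mid \alpha \leq \sigma)$. We view $\bar e_n$ as a non-zero element of $N \otimes_R K_n$, and define
\[ h(n) = \min \{ \alpha \leq \sigma \mid \bar e_n \in N_\alpha \otimes_R K_n \}. \]
Each $h(n)$ is a successor ordinal. We will show that the sequence $(h(n) \mid n < \omega)$ is non-increasing and not eventually constant, which is impossible.

\smallskip
Step I: $h(n+1) \leq h(n)$ for each $n$. Put $r = r_n$, $\alpha = h(n)$, and
\[ W = (N/N_\alpha)/(r_0,\dots,r_{n-1})(N/N_\alpha), \qquad \overline W = W/rW. \]
These are $\mathcal L$-filtered modules over $A[r_n,r_{n+1},\dots]$ and $A[r_{n+1},r_{n+2},\dots]$, respectively. Denote by $e_k$ and $w$ the images of $e_{n,k}$ and $e_{n+1,0}$ in $W$, and by $\bar w$ the image of $w$ in $\overline W$. By the choice of $\alpha$, $e_0$ vanishes in $W \otimes_A \kappa = (N/N_\alpha) \otimes_R K_n$. We have to prove that $\bar w$ vanishes in $\overline W \otimes_A \kappa = (N/N_\alpha) \otimes_R K_{n+1}$.

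Assume that it does not. By Lemma \ref{generic}, there is a neighbourhood $A'$ of $\fp$ such that
\begin{equation}\label{inj}
A' \to \overline W \otimes_A A', \quad c \mapsto \bar w \otimes c, \quad \text{is injective.}
\end{equation}
That lemma also shows that \eqref{inj} is preserved by shrinking, so we may assume that $e_0$ vanishes in $W \otimes_A A'$.

The ideal generated by $\{ c_{n,k} \mid k < \omega \}$ is persistent at $\fp$. So there is a least $k$ such that $c_{n,k} \neq 0$ in $A'$. The relations \eqref{relations} give the following equalities in $W \otimes_A A'$:
\[ 0 = e_0 = re_1 = \dots = r^k e_k = r^k (re_{k+1} + c_{n,k}w). \]
The module $W \otimes_A A'$ is flat over $A'[r_n,r_{n+1},\dots]$, so $r$ acts on it injectively. Hence $c_{n,k}w = -re_{k+1}$ in $W \otimes_A A'$. This means that $\bar w \otimes c_{n,k} = 0$, contradicting \eqref{inj}.

\smallskip
Step II: $h$ is not eventually constant. Assume that $h(n) = \beta+1$ for all large $n$, and let $N_{\beta+1}/N_\beta \cong R[s^{-1}]$. The polynomial $s$ involves only finitely many variables, so its image in $K_n$ lies in $\kappa$ for all large $n$. Fix $n$ large enough for both conditions. Then $(N_{\beta+1}/N_\beta) \otimes_R K_n$ is either zero or isomorphic to $K_n$. In both cases, it has no non-zero element divisible by all powers of $r_n$.

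On the other hand, $N_{\beta+1} \otimes_R K_n$ is pure in $N \otimes_R K_n$, so $\bar e_n$ is divisible by all powers of $r_n$ within $N_{\beta+1} \otimes_R K_n$. Therefore $\bar e_n \in N_\beta \otimes_R K_n$, contradicting $h(n) = \beta+1$.
\end{proof}

It is well known that a flat module which is projective modulo a nilpotent ideal is projective. By Theorem \ref{descent}, the analogous statement for very flatness holds for finitely generated nilpotent ideals. It fails in general:

\begin{example}\label{squarezero}
Let $K$ be a field, $A = K[x_0,x_1,\dots]/(x_ix_j \mid i,j<\omega)$, and $\fp$ the maximal ideal of $A$. The neighbourhoods of $\fp$ are the quotients of $A$ by finite-dimensional subspaces of $\fp$, so $\fp$ is persistent at $\fp$. Apply Theorem \ref{bad} with $m = 1$ and $J_0 = \fp$. We obtain a countably presented flat module $F$ over $R = A[r_0,r_1,\dots]$ which is not very flat, although $(\fp R)^2 = 0$ and $F/\fp F \cong \bigoplus_n (R/\fp R)[r_n^{-1}]$.
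\end{example}

\section{Quasi-finite and faithfully flat homomorphisms}

We are ready to prove the converse of Theorem \ref{descent}. Recall that a homomorphism $R \to S$ of finite type is \emph{quasi-finite} if $S \otimes_R \kappa(\fp)$ is finite-dimensional over $\kappa(\fp)$ for each $\fp \in \Spec R$. It is \emph{countably presented} if $S$ is a quotient of some $R[X_1,\dots,X_d]$ by a countably generated ideal. The latter condition is automatic when $R$ is countable.

\begin{theorem}\label{char}
Let $R \to S$ be a countably presented quasi-finite ring homomorphism. Then the following are equivalent:
\begin{enumerate}
\item For each $R$-algebra $R'$, the homomorphism $R' \to R' \otimes_R S$ descends very flatness.
\item For each $R$-algebra $R'$, a countably presented flat $R'$-module $F$ is very flat whenever $F \otimes_R S$ is very flat over $R' \otimes_R S$.
\item There is a ring homomorphism $S \to T$ such that the composition $R \to T$ is a constructible covering.
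\end{enumerate}
\end{theorem}
\begin{proof}
(iii) implies (i): The constructible covering $R' \to R' \otimes_R T$ factors through $R' \otimes_R S$. So Lemma \ref{basic}(ii) and Theorem \ref{descent} apply.

(i) implies (ii): This is trivial.

(ii) implies (iii): We are free to make the following two replacements:
\begin{itemize}
\item[(a)] replace $R \to S$ by its base change along a constructible covering $R \to R_1$;
\item[(b)] replace $S$ by $S_1$, where $S \to S_1$ is a constructible covering.
\end{itemize}
Indeed, condition (ii) is preserved in both cases, in case (b) by Theorem \ref{descent}. Moreover, if the new homomorphism satisfies (iii), then so does the original one.

\smallskip
Step I: We reduce to the case of $S = \prod_{j<m} R/J_j$, with all $J_j$ countably generated. Let $x_1,\dots,x_d$ generate the $R$-algebra $S$. For each $\fp \in \Spec R$, the images of the $x_i$ in $S \otimes_R \kappa(\fp)$ satisfy monic equations over $\kappa(\fp)$. So their images in $S \otimes_R R'$ are integral over $R'$ for some neighbourhood $R'$ of $\fp$. By $(*)$ and (a), we may assume that each $x_i$ is a root of a monic polynomial over $R$.

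Adjoining a root of a monic polynomial of positive degree is a constructible covering. By (a), we may thus assume that there are $a_{i,l} \in R$ with $\prod_l (x_i - a_{i,l}) = 0$ for each $i$. For each choice $\lambda = (l_1,\dots,l_d)$ of indices, put
\[ S_\lambda = S/(x_1 - a_{1,l_1}, \dots, x_d - a_{d,l_d}). \]
Each prime ideal of $S$ contains one of these finitely many ideals. So $S \to \prod_\lambda S_\lambda$ is a constructible covering. Further, $S_\lambda \cong R/J_\lambda$, where $J_\lambda$ is generated by the values at $(a_{1,l_1},\dots,a_{d,l_d})$ of the countably many defining relations of $S$. It remains to use (b).

\smallskip
Step II: For each $\fp \in \Spec R$, some $J_j$ is not persistent at $\fp$. Assume the contrary. Choose $a \in R \setminus \fp$ lying in each of the ideals $J_j$ not contained in $\fp$, and put $A = R[a^{-1}]$. Then $S \otimes_R A$ is the product of the rings $A/J_jA$ with $J_j \subseteq \fp$, and these ideals $J_jA$ are persistent at $\fp A$.

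If there is at least one such ideal, Theorem \ref{bad} provides a module over $R' = A[r_0,r_1,\dots]$ violating (ii). If there is none, then $S \otimes_R \kappa(\fp) = 0$, and (ii) is violated by the module from Example \ref{squarezero} with $K = \kappa(\fp)$.

\smallskip
Step III: By Step II, each $\fp \in \Spec R$ has a neighbourhood $R'_\fp$ with $J_jR'_\fp = 0$ for some $j$. So there is an $R$-algebra homomorphism $S \to R/J_j \to R'_\fp$. By $(*)$, a product of finitely many of the rings $R'_\fp$ can be taken for $T$.
\end{proof}

\begin{remark}
The assumption of finite type cannot be omitted. The extension $\Q \to \overline{\Q}$ does not satisfy (iii), since each non-zero finitely generated $\Q$-algebra maps onto a number field. However, it satisfies (i). For a $\Q$-algebra $R'$ and $s \in R' \otimes \overline{\Q}$, the ring $(R' \otimes \overline{\Q})[s^{-1}]$ is a free module over $(R' \otimes K)[s^{-1}]$ for some number field $K$. So it is very flat over $R'$ by Corollary \ref{vfc}. Now Lemma \ref{basic}(iii) applies, and each $R'$-module $F$ is a direct summand of $F \otimes \overline{\Q}$.
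\end{remark}

We turn to faithfully flat homomorphisms. The following example will be used in the remaining two results.

\begin{example}\label{boolean}
Let $K$ be a field and $A \subseteq K^\omega$ the ring of all eventually constant sequences. Denote by $\varepsilon_i \in A$ the idempotent supported at $i < \omega$. Put
\[ \fp = \bigoplus_{i<\omega} \varepsilon_i A, \qquad J_j = \bigoplus_{k<\omega} \varepsilon_{2k+j} A \quad (j = 0,1). \]
Then $\fp$ is a maximal ideal. Given a neighbourhood $A'$ of $\fp$, the $i$th projection $A \to K$ factors through $A'$ for almost all $i$. So $J_0$ and $J_1$ are persistent at $\fp$.

Let $R = A[r_0,r_1,\dots]$ and $F = F(\mathbf r,\mathbf c)$, where $c_{n,k} = \varepsilon_{2k}$ for $n$ even and $c_{n,k} = \varepsilon_{2k+1}$ for $n$ odd. By Theorem \ref{bad}, $F$ is not very flat, while $F/J_jF$ is very flat over $R/J_jR$ for $j = 0,1$. Note that $J_0J_1 = 0$, and that $R/J_jR$ is the localization of $R$ at the elements $1 - \varepsilon_{2k+j}$ $(k<\omega)$.
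\end{example}

\begin{theorem}\label{fpqc}
Neither very flatness nor local very flatness descends along all faithfully flat ring homomorphisms. More precisely, over each field there is a faithfully flat homomorphism of algebras which turns a countably presented flat module that is not very flat into a very flat one, and which has either of the following forms:
\begin{enumerate}
\item a finite homomorphism of reduced rings;
\item the canonical map from a domain to a product of three of its localizations.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the notation of Example \ref{boolean}. For (i), take $R \to R/J_0R \times R/J_1R$. Both rings are reduced. The homomorphism is finite and flat, and it is surjective on spectra because $J_0J_1 = 0$.

For (ii), we realize this example along a hypersurface in the spectrum of a domain. Let $\widetilde R = R[r_n^{-1} \mid n < \omega] \supseteq R$. Consider the domain
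\[ L = K[\eta_i,\ \rho_n^{\pm 1} \mid i,n < \omega], \]
where the $\eta_i$ and $\rho_n$ are variables, and the surjection $L \to \widetilde R$ given by $\eta_i \mapsto \varepsilon_i$ and $\rho_n \mapsto r_n$. Let $t$ be another variable. Let $D \subseteq L[t^{\pm 1}]$ be the preimage of the subring $\overline D = R + t\widetilde R[t]$ under the induced surjection $L[t^{\pm 1}] \to \widetilde R[t^{\pm 1}]$.

Then $D$ is a domain containing $t$ and all $\eta_i$ and $\rho_n$, and $D[t^{-1}] = L[t^{\pm 1}]$. The kernel of $D \to \overline D$ is divisible by $t$, so $D/tD \cong \overline D/t\overline D$. This makes $D/tD$ an $R$-algebra, in which $\eta_i$ and $\rho_n$ coincide with the images of $\varepsilon_i$ and $r_n$. Taking the constant term gives an $R$-algebra homomorphism $D/tD \to R$.

Let $G$ be the $D$-module defined like $F$, with $\rho_n$ and $\eta_i$ in place of $r_n$ and $\varepsilon_i$. It is countably presented and flat. As $G \otimes_D R \cong F$, it is not very flat. By Lemma \ref{properties}(iv), $G[t^{-1}]$ is a free $D[t^{-1}]$-module.

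For $j = 0,1$, let $D_j$ be the localization of $D$ at the elements $1 - \eta_{2k+j}$ $(k<\omega)$. Then $D_j/tD_j$ is an algebra over $R/J_jR$, and $G \otimes_D D_j/tD_j$ is a base change of $F/J_jF$. So it is very flat over $D_j/tD_j$. The module $G \otimes_D D_j[t^{-1}]$ is free. By Theorem \ref{mainlemma}, $G \otimes_D D_j$ is very flat over $D_j$.

Finally, a prime ideal of $D/tD$ contains the image of some $J_j$, and so it contains none of the elements $1 - \eta_{2k+j}$. Hence $D \to D[t^{-1}] \times D_0 \times D_1$ is faithfully flat.

In both cases the modules are countably generated, so the same examples apply to local very flatness.
\end{proof}

The failure also occurs for base changes of familiar homomorphisms.

\begin{example}
Let $A = \Z \cdot 1 + \bigoplus_p \mathbb F_p \subseteq \prod_p \mathbb F_p$, where $p$ runs over all prime numbers. Then $\fp = \bigoplus_p \mathbb F_p$ is a prime ideal of $A$. Split the prime numbers into two infinite sets $P_0$ and $P_1$, and put $J_j = \bigoplus_{p \in P_j} \mathbb F_p$. As in Example \ref{boolean}, both ideals are persistent at $\fp$. Let $R$ and $F$ be given by Theorem \ref{bad}.

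The profinite completion of $\Z$ decomposes as $\widehat\Z = Z_0 \times Z_1$, where $Z_j = \prod_{p \notin P_j} \Z_p$. Each $p \in P_j$ is invertible in $Z_j$, so $R \otimes_\Z Z_j$ is an algebra over $R/J_jR$. Thus $F \otimes_\Z \widehat\Z$ is very flat over $R \otimes_\Z \widehat\Z$, although $F$ is not very flat and $\Z \to \widehat\Z$ is faithfully flat.
\end{example}

A module is flat Mittag-Leffler as soon as each of its finite subsets lies in a countably generated pure projective submodule, see \cite[\S3.2]{GT}. Over Dedekind domains, the corresponding criterion for local very flatness is a part of \cite[Theorem 4.2]{ST}. Our last result shows that here, too, the analogy does not extend to all rings.

\begin{proposition}\label{pontryagin}
The module $F$ from Example \ref{boolean} is the union of an ascending chain of countably generated pure very flat submodules, but it is not locally very flat.
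\end{proposition}
\begin{proof}
As $F$ is countably generated and not very flat, it is not locally very flat.

Fix $N < \omega$, and let $F_{\geq n}$ be as in Lemma \ref{properties}(ii). For each $i$, the module $\varepsilon_iF_{\geq N}$ is the base change of $F_{\geq N}$ to $R[\varepsilon_i^{-1}]$. In this ring, $c_{n,k} = 0$ whenever $n \not\equiv i \pmod 2$. By Lemmas \ref{properties}(iii) and \ref{basic}(iii), $\varepsilon_iF_{\geq N}$ is very flat over $R$. So is $\fp F_{\geq N} = \bigoplus_i \varepsilon_iF_{\geq N}$.

For $n \leq N$, let $M_n \subseteq F_{\geq n}$ be the submodule generated by $\fp F_{\geq N}$ and by all $e_{l,k}$ with $n \leq l < N$. For $n < N$, the right-hand sides of the relations \eqref{relations} with index $n$ lie in $M_{n+1}$. So there is a surjection $R[r_n^{-1}] \to M_n/M_{n+1}$. Its composition with $M_n/M_{n+1} \to F_{\geq n}/F_{\geq n+1}$ is the isomorphism from Lemma \ref{properties}(ii). Hence $M_n/M_{n+1} \cong R[r_n^{-1}]$. Since $M_N = \fp F_{\geq N}$, the countably generated module $F^{(N)} = M_0$ is very flat.

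We have $\fp F \subseteq F^{(N)}$ and $F/F^{(N)} \cong \bigoplus_{n \geq N} (R/\fp R)[r_n^{-1}]$. This module is flat over $R$, because $\fp$ is generated by idempotents. So $F^{(N)}$ is pure in $F$. Clearly, the submodules $F^{(N)}$ form an ascending chain with union $F$.
\end{proof}

\begin{remark}
Step II of the proof of Theorem \ref{bad} requires infinitely many variables, and the rings in Theorem \ref{fpqc} have infinite Krull dimension. We do not know whether faithfully flat descent of very flatness can fail over a ring of finite Krull dimension.
\end{remark}

\end{document}
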